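\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\AlgP}{\mathrm{AlgP}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Exponentiation of Cumulants and the Classification of\\ Positive Non-Commutative Independences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Manzel and M.~Sch\"urmann showed that a unital, associative universal product for $d$ linear functionals on algebras with $m$ faces is determined by its cumulants and cumulant Lie algebras of all orders. We give necessary and sufficient conditions for such data to come from a product. For positive products we prove that the data of order four suffice, and we determine all data which occur. This classifies the positive products, symmetric or not, for every $d$ and $m$. In particular, the exceptional two-faced products of M.~Gerhold and P.~Var\v{s}o are positive, and for one face every positive product is assembled from the tensor product and the indented product of T.~Hasebe.
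\end{abstract}

\section{Preliminaries}

We work with associative algebras over $\C$ which need not have a unit. We write $[n]=\{1,\dots,n\}$, and $\TT$ is the unit circle. Inner products are linear in the second argument. Two numbers $d,m\in\mathbb N$ are fixed. The elements of $[d]$ are called \emph{labels} and those of $[m]$ \emph{faces}.

An object of $\AlgP_{d,m}$ is a free product $\A=\A^1\sqcup\dots\sqcup\A^m$ of algebras together with a $d$-tuple $\phi=(\phi^1,\dots,\phi^d)$ of linear functionals on $\A$. Homomorphisms are required to respect the faces, and $(\A_1\sqcup\A_2)^f=\A_1^f\sqcup\A_2^f$. A \emph{u.a.u.-product} (unital, associative universal product) assigns to $(\A_1,\phi_1)$ and $(\A_2,\phi_2)$ a $d$-tuple $\phi_1\odot\phi_2$ on $\A_1\sqcup\A_2$ such that
\begin{gather}
(\phi_1\odot\phi_2)\restriction\A_i=\phi_i,\label{unit}\\
(\phi_1\odot\phi_2)\odot\phi_3=\phi_1\odot(\phi_2\odot\phi_3),\label{ass}\\
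(\phi_1\circ j_1)\odot(\phi_2\circ j_2)=(\phi_1\odot\phi_2)\circ(j_1\sqcup j_2)\label{univ}
\end{gather}
for all homomorphisms $j_1,j_2$. No non-degeneracy is assumed. The \emph{opposite} product is $(\phi_1,\phi_2)\mapsto\phi_2\odot\phi_1$, and $\odot$ is \emph{symmetric} if it equals its opposite.

By a \emph{state} on a $*$-algebra we mean a strongly positive functional, that is, one whose normalized extension to the unitalization is positive. Thus $0$ is a state. The product is \emph{positive} if, whenever the faces are $*$-algebras and $\phi_1,\phi_2$ are $d$-tuples of states, $\phi_1\odot\phi_2$ is a $d$-tuple of states. This is the notion used in \cite{Mur13,Ger,GHU,GV}.

A \emph{letter} is an indeterminate to which a face is assigned. A \emph{word} is a non-empty monomial in which no letter is repeated. A \emph{block} is a pair $B=(M,k)$ of a word and a label. We denote by $\delta_B$ the $d$-tuple of functionals with $\delta_B^k(M)=1$ and with all other values on monomials equal to $0$.

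Our starting point is the following consequence of the central lemma of \cite{MS}.

\begin{proposition}[{\cite[Theorem 5.2 and Remark 5.3]{MS}}]\label{coeff}
Let $\odot$ be a u.a.u.-product, $W=x_1\dots x_n$ a word and $\varepsilon$ a map from its letters to $[r]$. There are unique constants $c(W,\varepsilon,\pi)\in\C^d$ such that
\begin{equation}\label{formula}
(\phi_1\odot\dots\odot\phi_r)(a_1\dots a_n)=\sum_\pi c(W,\varepsilon,\pi)\prod_{(M,k)\in\pi}\phi^k_{\varepsilon(M)}\bigl(M(a_1,\dots,a_n)\bigr)
\end{equation}
whenever each $a_j$ is an element of $\A_{\varepsilon(x_j)}$ lying in the face of $x_j$. Here $\pi$ runs through the sets of blocks which partition the letters of $W$ and on each of which $\varepsilon$ is constant.
\end{proposition}

In \cite{MS} neighbouring letters differ in their face or in the value of $\varepsilon$. The general case follows by multiplying those neighbours $a_j,a_{j+1}$ which agree in both. This also shows that $c(W,\varepsilon,\pi)=0$ if $\pi$ separates two such neighbours.

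\section{Introduction}

A u.a.u.-product is a rule for computing the mixed moments of independent random variables. For $d=m=1$ the work of R.~Speicher \cite{Spe}, A.~Ben Ghorbal and M.~Sch\"urmann \cite{BGS} and N.~Muraki \cite{Mur03,Mur13} leaves five positive products: the tensor, free, Boolean, monotone and anti-monotone products. With several states one meets c-freeness \cite{BLS} and the indented (or $\alpha$-free) product \cite{Has}. With several faces one meets bi-freeness \cite{Voi} and free-Boolean independence \cite{Liu}.

Manzel and Sch\"urmann \cite{MS} treated these examples together in $\AlgP_{d,m}$. They attached to each u.a.u.-product a sequence $(\ln_{\odot,n},\mathrm L_{\odot,n})_{n\in\mathbb N}$ of cumulant mappings and cumulant Lie algebras, and their main theorem \cite[Theorem 8.2]{MS} recovers $\odot$ from the whole sequence. They asked which infinitesimal data can be exponentiated to a product, and they left the classification open. A third problem of theirs, the Schoenberg correspondence, was solved by M.~Gerhold \cite{Ger}.

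The closest work on the first two problems concerns $d=1$. Gerhold, Hasebe and M.~Ulrich \cite{GHU} determined the positive products which come from lifts of operators to the tensor product or the free product of Hilbert spaces, and found continuous families. Gerhold and Var\v{s}o \cite{GV}, continuing \cite{Var}, gave necessary conditions on the highest coefficients of a positive product. They showed that \emph{symmetric} coefficients satisfying these conditions come from a product, and for $m=2$ they listed the symmetric solutions. For four of them, which they call exceptional, positivity remained open.

We solve the exponentiation problem for all $d$ and $m$, without assuming positivity or symmetry. The cumulant mappings and Lie brackets are encoded in the highest coefficients, and four identities for these coefficients are necessary and sufficient (Theorem \ref{expo}).

We then classify the positive products for all $d$ and $m$ (Theorem \ref{main}). The moments $abb'a'$, $baa'b'$ and $aba'b'$ of centred elements $a,a'\in\A_1$, $b,b'\in\A_2$ define, for every label, the Gram matrix of $2m$ vectors $u_1,\dots,u_m,w_1,\dots,w_m$. These data determine the product, so the infinite sequence of \cite{MS} can be replaced by finitely many numbers. For $d=1$ the vectors have norm $0$ or $1$, and there are three kinds of configurations. In the first two kinds the vectors span a space of dimension at most two, and we obtain the products of \cite{GHU}. The third kind is an orthogonal sum of configurations of the first two kinds, subject to $\ip{u_g}{u_h}=\ip{w_g}{w_h}$. It is realized on a Hilbert space in which tensor products and free products are nested inside each other. For $d>1$ the vectors also carry labels, and there is one further condition, which links the components of the product.

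The contents are as follows. Section 3 proves the exponentiation theorem. In Section 4 we reduce a positive product to its Gram system, and in Section 5 we find the conditions which this system must satisfy. Section 6 constructs a positive product for every system satisfying them. Section 7 collects the results and specializes them to two faces and to one face.

\section{Highest coefficients and exponentiation}

A \emph{diagram} over a word $W$ is a sequence $(B_1,\dots,B_r)$ of blocks which partition the letters of $W$. A \emph{coefficient family} assigns to each diagram a vector $\alpha(W;B_1,\dots,B_r)\in\C^d$ which does not change when letters are renamed within their faces. The \emph{highest coefficients} of a u.a.u.-product are
\[
\alpha(W;B_1,\dots,B_r)=(\delta_{B_1}\odot\dots\odot\delta_{B_r})(W).
\]
They are the constants in \eqref{formula} for which each algebra contributes exactly one block.

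For a finite set $X$ of letters let $\g=\g(X)$ be the space of $\C^d$-valued functions on the words in $X$. The $\delta_B$ form a basis of $\g$. A coefficient family defines a linear map $\alpha$ from the unital tensor algebra over $\g$ to $\g$. We put $\alpha(1)=0$, and we let $\alpha(\delta_{B_1}\cdots\delta_{B_r})(W)$ be $\alpha(W;B_1,\dots,B_r)$ if the blocks form a diagram over $W$, and $0$ otherwise. Put
\[
[\psi,\psi']=\alpha(\psi\psi')-\alpha(\psi'\psi),\qquad\psi,\psi'\in\g .
\]
In the following conditions $Y,Y'$ are arbitrary tensors. In (E3) and (E4), $x,y,z$ are distinct letters of one face which do not occur in $Y,Y'$, nor in the possibly empty monomials $U,V$.
\begin{itemize}
\item[(E1)] $\alpha(\psi)=\psi$ for $\psi\in\g$.
\item[(E2)] $\alpha\bigl(Y(\psi\psi'-\psi'\psi)Y'\bigr)=\alpha\bigl(Y[\psi,\psi']Y'\bigr)$ for $\psi,\psi'\in\g$.
\item[(E3)] If one of $x,y$ lies in $B$ and the other in $B'$, then
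\[
\alpha(Y\delta_B\delta_{B'}Y')(UxyV)=\alpha\bigl(Y\alpha(\delta_B\delta_{B'})Y'\bigr)(UxyV).
\]
\item[(E4)] If $x$ and $y$ lie in $M$, then $\alpha(Y\delta_{(M,k)}Y')(UxyV)$ vanishes unless $M=M'xyM''$. In that case it equals $\alpha(Y\delta_{(M'zM'',k)}Y')(UzV)$, for $z$ not in $M$.
\end{itemize}

\begin{remark}\label{cumul}
These are conditions on cumulants and cumulant Lie algebras. For a u.a.u.-product let $\star$ be the convolution on $\C\langle X\rangle$ given by $x\mapsto\iota_1x+\iota_2x$. By \eqref{formula} it induces an associative operation on $\g$, and $\alpha(\psi_1\cdots\psi_r)$ is the coefficient of $t_1\cdots t_r$ in $t_1\psi_1\star\dots\star t_r\psi_r$. In the notation of \cite[Sections 6 and 8]{MS} this is the restriction to words of the convolution product of the derivations $D(\psi_i)=\frac{d}{dt}\mathrm S(t\psi_i)|_{t=0}$. Hence, on words,
\[
\exp_\odot\psi=\alpha(e^\psi),\qquad[\psi,\psi']_\odot=[\psi,\psi'].
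\]
Conversely, polarization of the first formula gives $\alpha$ on symmetric tensors, and (E2) then gives $\alpha$ on all tensors from the bracket.
\end{remark}

Identities of the form (E3) and (E4) go back to \cite{Spe,Mur03}; for several faces see \cite[Section 5]{GV}. The existence part of the next theorem was proved in \cite[Section 8]{GV} for $d=1$ and the symmetric families considered there. The use of nilpotent groups follows \cite{FM,MS}.

\begin{theorem}\label{expo}
Taking highest coefficients is a bijection from the u.a.u.-products in $\AlgP_{d,m}$ onto the coefficient families which satisfy {\rm(E1)--(E4)}.
\end{theorem}

\begin{proof}
\emph{Necessity.} (E1) is clear, and (E4) is \eqref{univ} for the homomorphism $z\mapsto xy$. Let $B,B'$ be consecutive blocks of a diagram over $W$, and put $\Psi=\delta_B\odot\delta_{B'}$. By \eqref{formula}, $\Psi$ vanishes on a word unless its letters are those of $B$, those of $B'$, or those of both. In these cases $\Psi$ agrees with $\delta_B$, $\delta_{B'}$ and $\alpha(\delta_B\delta_{B'})$ respectively. Use \eqref{ass} to regard $\Psi$ as one factor, and expand by \eqref{formula}. With $Y,Y'$ standing for the other blocks, we obtain
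\[
\alpha(Y\delta_B\delta_{B'}Y')(W)=\alpha\bigl(Y\alpha(\delta_B\delta_{B'})Y'\bigr)(W)+c .
\]
Here $c$ is the constant of the term in which $B$ and $B'$ are separate blocks from the same algebra. It is symmetric in $B,B'$, which gives (E2). It vanishes in the situation of (E3), by the observation after Proposition \ref{coeff}.

\emph{Uniqueness.} Let each of $a_1,\dots,a_n$ belong to a face of $\A_1$ or $\A_2$, and take letters $x_j$ with the same faces. Put $\hat\phi_i(M)=\phi_i(M(a_1,\dots,a_n))$ if all letters of $M$ stand for elements of $\A_i$, and $\hat\phi_i(M)=0$ otherwise. As in \cite[Section 8]{MS}, \eqref{univ} gives
\begin{equation}\label{recover}
(\phi_1\odot\phi_2)(a_1\dots a_n)=(\hat\phi_1\star\hat\phi_2)(x_1\dots x_n).
\end{equation}
For any blocks $B_i$ and scalars $t_i$, formula \eqref{formula} shows that
\begin{equation}\label{deltas}
t_1\delta_{B_1}\star\dots\star t_r\delta_{B_r}=\alpha\bigl((1+t_1\delta_{B_1})\cdots(1+t_r\delta_{B_r})\bigr).
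\end{equation}
If the $B_i$ list all blocks in $X$, then the $B_i$-coordinate of the right side is $t_i$ plus a polynomial in the scalars of shorter blocks. So every element of $\g$ has the form \eqref{deltas}. Thus $\alpha$ determines $\star$, and hence $\odot$.

\emph{Existence.} Let $\alpha$ satisfy (E1)--(E4). Divide the unital tensor algebra over $\g$ by the relations $\psi\psi'-\psi'\psi=[\psi,\psi']$ and by all products $\delta_{B_1}\cdots\delta_{B_r}$ in which a letter occurs twice. The quotient $\U$ is graded by the set of letters which occur. By (E2), $\alpha$ is defined on $\U$. By (E1), $\g$ embeds into $\U$, as a Lie subalgebra. Products of more than $\#X$ elements of $\g$ vanish, so $G=\exp\g\subset\U$ is a group by the Campbell-Baker-Hausdorff formula.

The value of $\alpha(e^\psi)$ at $W$ is $\psi(W)$ plus a polynomial in values at shorter words. Therefore $\alpha:G\to\g$ is bijective. Let $\Gamma$ be its inverse and define
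\[
\phi_1\star\phi_2=\alpha\bigl(\Gamma(\phi_1)\Gamma(\phi_2)\bigr).
\]
This is a group law on $\g$ with unit $0$. By the grading, $(\phi_1\star\phi_2)(W)$ is a linear combination of products of coordinates of $\phi_1,\phi_2$ whose blocks partition the letters of $W$, and it does not depend on $X$. We define $\odot$ by \eqref{recover}. The right side is multilinear in the $a_j$. To obtain a functional on $\A_1\sqcup\A_2$ we must show that it does not change when two neighbours from the same face of the same algebra are replaced by their product.

Let $x,y$ be the letters of these neighbours and $z$ a letter for their product. Call $\phi\in\g$ \emph{compatible} if $\phi(UxyV)=\phi(UzV)$ for all $U,V$ in the other letters. We need the following: if $\phi$ is compatible and $\phi'$ vanishes on all words containing $x$, $y$ or $z$, then $\phi\star\phi'$ and $\phi'\star\phi$ are compatible.

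Grade $\U$ and $\g$ by the letters among $x,y,z$ which occur. Let $\U_0$ be the part of degree $\emptyset$, so that $\Gamma(\phi')\in\U_0$. The component $g_0\in\U_0$ of $\Gamma(\phi)$ lies in $G$, and $\Gamma(\phi)=g_0e^\chi$, where $\chi\in\g$ has no component of degree $\emptyset$. The components of $\Gamma(\phi)$ of degrees $\{x,y\}$ and $\{z\}$ are therefore
\[
g_0(\chi_x\chi_y+\chi')\quad\text{and}\quad g_0\chi_z,\qquad\chi'=\chi_{xy}+\tfrac12[\chi_y,\chi_x]\in\g .
\]
Define $\eta\in\g$ of degree $\{z\}$ by
\[
\eta(UzV)=\bigl(\alpha(\chi_x\chi_y)+\chi'\bigr)(UxyV)-\chi_z(UzV).
\]
For all $Y,Y'\in\U_0$, (E3) followed by (E4) gives
\[
\alpha\bigl(Y\Gamma(\phi)Y'\bigr)(UxyV)-\alpha\bigl(Y\Gamma(\phi)Y'\bigr)(UzV)=\alpha(Yg_0\eta Y')(UzV).
\]
Take $Y=Y'=1$. Compatibility of $\phi$ gives $\alpha(g_0\eta)=0$. Since $g_0$ has constant term $1$, induction on the length of words gives $\eta=0$. Now take one of $Y,Y'$ equal to $\Gamma(\phi')$ and the other equal to $1$. This proves the required compatibility.

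So $\odot$ is well defined, and \eqref{univ} is immediate. Equations \eqref{unit} and \eqref{ass} follow from the unit law and associativity of $\star$; both sides of \eqref{ass} are given by $\hat\phi_1\star\hat\phi_2\star\hat\phi_3$. Finally $\Gamma(t\delta_B)=1+t\delta_B$. Hence \eqref{deltas} holds for the given family, which is therefore the family of highest coefficients of $\odot$.
\end{proof}

\section{Positivity and Gram systems}

In this section and the next, $\odot$ is positive. We write $\alpha^l(D)$ for the $l$-th component of the highest coefficient of a diagram $D$, and we call the letters of the underlying word the \emph{legs} of $D$. Part (a) of the next lemma is Muraki's argument; see \cite{Mur13} and \cite[Theorem 5.1]{MS}. For the remaining parts when $d=1$, see \cite[Section 5]{GV}.

\begin{lemma}\label{ends}
Let $D$ be a diagram over $W$.
\begin{itemize}
\item[\bf(a)] $\alpha^l(D)=0$ unless the letters of each block are in the same order as in $W$.
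\item[\bf(b)] $\alpha^l(D)=0$ unless the blocks of the first and the last leg have label $l$.
\item[\bf(c)] $\alpha^l(D)$ does not depend on the faces of the first and the last leg.
\item[\bf(d)] If $D$ consists of two one-letter blocks with label $l$, then $\alpha^l(D)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a block $B_i=(y_1\dots y_s,k)$ represent the free $*$-algebra on its letters on $\C^s$ by $y_p\mapsto|e_{p-1}\rangle\langle e_p|$, where $e_s=e_0$. Let $\phi_i^k$ be the vector state of $e_0$, and let the other components of $\phi_i$ be $0$. On words in the $y_p$ we have $\phi_i=\delta_{B_i}$. So $\Phi=(\phi_1\odot\dots\odot\phi_r)^l$ is a state with $\Phi(W)=\alpha^l(D)$.

(a) Suppose $q<p$ and $W=Uy_pV$ with $y_q$ in $V$. Expand $\Phi(Uy_py_p^*U^*)$ by \eqref{formula}, treating $y_py_p^*$ as one element. Each term contains a value of $\phi_i$ on a product of the projection $y_py_p^*$ onto $\C e_{p-1}$ with some $y_t,y_t^*$, $t\ne p,q$. This value is $0$, because removing the edges $p$ and $q$ from the cycle $e_0,e_1,\dots,e_s$ separates $e_{p-1}$ from $e_0$. By the Cauchy-Schwarz inequality $\Phi(W)=0$.

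For the other parts note that, by \eqref{unit} and Cauchy-Schwarz, $\phi_i^l(b^*b)=0$ implies $\Phi(ab)=0$ for all $a$. Here $b$ may lie in the unitalization. Let $x$ be the last leg. For (b) take $b=x$. For (c) adjoin a letter $x'$ of any face, represented by the same operator as $x$, and take $b=x-x'$. For (d) take $b=x-1$. The first leg is treated in the same way.
\end{proof}

From now on all blocks are ordered as in (a). We write a diagram as a string which gives the number of the block of each leg, with the face as a subscript. The two outer subscripts are omitted, as in $1\,2_g\,1_h\,2$. By (E4) a leg may be doubled. By (E4) and (c) an initial or final run of legs from one block may be shortened to a single leg. In particular, two blocks which are intervals have coefficient $1$ if both labels are $l$, and $0$ otherwise.

Let $B,B'$ be consecutive blocks of $D$. Let $D'$ be $D$ with their positions in the sequence of blocks exchanged, and let $D_k$ be $D$ with $B,B'$ united to one block of label $k$. Then (E2) is the \emph{exchange rule}
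\begin{equation}\label{exch}
\alpha^l(D)=\alpha^l(D')+\sum_k\alpha^l(D_k)\bigl(\alpha^k(B,B')-\alpha^k(B',B)\bigr),
\end{equation}
where $(B,B')$ is the diagram left after deleting all other legs. If $B$ and $B'$ have neighbouring legs of the same face, (E3) is the \emph{merging rule}
\begin{equation}\label{merge}
\alpha^l(D)=\sum_k\alpha^l(D_k)\,\alpha^k(B,B').
\end{equation}
An outer leg can always be given the face of its neighbour. If $B$ or $B'$ contains an outer leg, only $k=l$ contributes.

Consider a diagram with two blocks. A leg is \emph{inner} if the other block has legs on both sides of it. The inner legs form an interval, and the remaining legs form an initial and a final run. An inner leg of face $f$ gets the \emph{symbol} $u_f$ if it lies in block $2$, and $w_f$ if it lies in block $1$. Let $G^l_{jk}(\xi,\eta)$ be the coefficient $\alpha^l$ of the diagram whose inner legs have the symbols $\xi,\eta$ and whose blocks $1,2$ have the labels $j,k$. Thus the pairs $(u_g,u_h)$, $(u_g,w_h)$, $(w_g,u_h)$, $(w_g,w_h)$ belong to
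\[
1\,2_g\,2_h\,1,\qquad1\,2_g\,1_h\,2,\qquad2\,1_g\,2_h\,1,\qquad2\,1_g\,1_h\,2 .
\]

\begin{lemma}\label{two}
A diagram $D$ with two blocks, labels $j,k$ and inner symbols $\xi_1,\dots,\xi_r$, $r\ge2$, has the coefficient
\[
\alpha^l(D)=G^l_{jk}(\xi_1,\xi_2)\,G^l_{jk}(\xi_2,\xi_3)\cdots G^l_{jk}(\xi_{r-1},\xi_r).
\]
For $r=1$ the coefficient is $G^l_{jk}(\xi_1,\xi_1)$.
\end{lemma}

\begin{proof}
For $r=1$ double the leg. For $r>2$ we split a block, as in \cite{Spe,GV}. Shorten the outer runs and choose $1<s<r$. Let $B$ be the block of the $s$-th inner leg and $C$ the other block. Double this leg and cut $B$ between the two copies into a left part $B_1$ and a right part $B_2$, both with the label of $B$. Order the blocks as $(B_2,B_1,C)$ if $B$ preceded $C$, and as $(C,B_1,B_2)$ otherwise.

Merging $B_1$ and $B_2$ shows that the new diagram has the coefficient $\alpha^l(D)$. We may also merge $B_1$ and $C$, which contain the first two legs. This gives two factors. The first belongs to $B_1$ and $C$ and has the inner symbols $\xi_1,\dots,\xi_s$. The second belongs to $B_1\cup C$ and $B_2$ and has the inner symbols $\xi_s,\dots,\xi_r$. In the second factor $B_1\cup C$ has label $l$ instead of the label of $C$. This makes no difference, since the first factor vanishes unless $C$ has label $l$. Induction on $r$ finishes the proof.
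\end{proof}

\begin{lemma}\label{gram}
Each matrix $G^l_{jk}$ is positive semi-definite. For fixed $l$ and $\xi$, at most one of the numbers $G^l_{jk}(\xi,\xi)$ is non-zero, and it then equals $1$.
\end{lemma}

\begin{proof}
Let $\A_1$ and $\A_2$ be the free $*$-algebras on generators $a_f$ and $b_f$ of face $f\in[m]$. Represent every generator on $\C^2$ by $|e_1\rangle\langle e_0|$. Let $\phi_1^j$ and $\phi_2^k$ be the vector states of $e_0$, and let all other components be $0$. With $E(u_f)=b_fa_1$ and $E(w_f)=a_fb_1$, formula \eqref{formula} gives
\begin{equation}\label{test}
G^l_{jk}(\xi,\eta)=(\phi_1\odot\phi_2)^l\bigl(E(\xi)^*E(\eta)\bigr).
\end{equation}
This proves the first statement.

By Lemma \ref{ends}(b), $G^l_{jk}(u_f,u_f)=0$ for $j\neq l$. Put $t_k=G^l_{lk}(u_f,u_f)$ and consider $1\,2_f\,3_f\,1$ with labels $l,k,k'$. Merging blocks $1,2$ gives $t_kt_{k'}$. Merging blocks $2,3$ gives $t_k$ if $k=k'$, and $0$ otherwise. This proves the second statement for $u_f$. For $w_f$ pass to the opposite product.
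\end{proof}

A \emph{Gram system} consists of the following data, for each $l\in[d]$ and up to unitary equivalence.
\begin{itemize}
\item A Hilbert space $K^l$ spanned by vectors $u^l_f,w^l_f$, $f\in[m]$, of norm $0$ or $1$.
\item A label $\lab u^l_f$ or $\lab w^l_f$ for each of these which is non-zero.
\end{itemize}
The \emph{label pair} of $u_f^l$ is $(l,\lab u^l_f)$, and that of $w^l_f$ is $(\lab w^l_f,l)$. We require vectors with different label pairs to be orthogonal.

Lemma \ref{gram} attaches a Gram system to $\odot$. The Gram matrix of its vectors in $K^l$ is $\sum_{j,k}G^l_{jk}$, and the label pair of $\xi$ is the pair with $G^l_{jk}(\xi,\xi)=1$. By positive semi-definiteness, $G^l_{jk}(\xi,\eta)=\ip\xi\eta$ if both vectors have the label pair $(j,k)$, and $G^l_{jk}(\xi,\eta)=0$ otherwise. Passing to the opposite product interchanges $u$ and $w$.

\begin{theorem}\label{determined}
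A positive u.a.u.-product is determined by its Gram system.
\end{theorem}

\begin{proof}
By Theorem \ref{expo} it suffices to determine the highest coefficients. Those with at most two blocks have been found above. Let $D$ have $r\geq3$ blocks. After shortening the initial run, the first two legs lie in different blocks. By repeated use of \eqref{exch} we make these two blocks consecutive. The correction terms involve only diagrams with fewer than $r$ blocks. Now apply \eqref{merge} and use induction on $r$.
\end{proof}

\section{Admissible Gram systems}

Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\C^d$. A Gram system is described by
\[
S^l_{gh}=\ip{u^l_g}{u^l_h}\,\epsilon_{\lab u^l_g},\qquad
T^l_{gh}=\ip{w^l_g}{w^l_h}\,\epsilon_{\lab w^l_g},\qquad
R^l_{gh}=\ip{u^l_g}{w^l_h},
\]
where an entry is $0$ if the inner product is $0$. We drop the superscript $l$ on vectors when $l$ is fixed. A face is \emph{Boolean} for $l$ if $u_f=w_f=0$.

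We call a Gram system \emph{admissible} if it has two properties. First, each label $l$ is of one of the following kinds.
\begin{itemize}
\item[(I)] $\dim K^l\le1$, and $u_f=w_f$ whenever both vectors are non-zero.
\item[(II)] $K^l$ has an orthonormal basis $e,e'$ such that each non-Boolean face is either \emph{left}, $(u_f,w_f)\in\TT e\times\TT e'$, or \emph{right}, $(u_f,w_f)\in\TT e'\times\TT e$.
\item[(III)] The non-Boolean faces split into at least two classes whose vectors span mutually orthogonal subspaces. Each class by itself is as in (I) or (II), and $S^l=T^l$.
\end{itemize}
Second, the following heredity condition holds. It is void for $d=1$.
\begin{itemize}
\item[(H)] If $\ip{u^l_g}{u^l_h}\ne0$ and $k=\lab u^l_g$, or if $\ip{w^l_g}{w^l_h}\ne0$ and $k=\lab w^l_g$, then
\[
S^k_{gh}=S^l_{gh},\qquad T^k_{gh}=T^l_{gh},\qquad R^k_{gh}=R^l_{gh}.
\]
\end{itemize}

\begin{theorem}\label{necessary}
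The Gram system of a positive u.a.u.-product is admissible.
\end{theorem}

\begin{proof}
Fix $l$. We evaluate five diagrams with three blocks in two ways each, using Lemma \ref{two}. We sum $\alpha^l$ over the labels of all blocks, except when we say that the label of one block is kept; then the result is a vector in $\C^d$. Each conclusion also holds for the opposite product, that is, with $u$ and $w$ interchanged.

\emph{Step 1.} Take $1\,2_f\,3_g\,3_h\,2_h\,1$ and keep the label of block $3$. Suppose $\ip{u_g}{u_h}\ne0$ and put $k=\lab u_g$. Merging $1,2$ and merging $2,3$ give the two sides of
\[
\ip{u_f}{u_h}\,S^l_{gh}=\ip{u_f}{u_g}\ip{u_g}{u_h}\,S^k_{gh}.
\]
For $f=g$ we get $S^k_{gh}=S^l_{gh}$. Then $f=h$ gives $|\ip{u_g}{u_h}|=1$.

\emph{Step 2.} Take $1\,2_g\,3_g\,1_h\,3_g\,2$. Merging $1,2$ gives $R^l_{gh}|R^l_{gh}|^2$, and merging $2,3$ gives $R^l_{gh}$. So $|R^l_{gh}|\in\{0,1\}$. Together with Step 1, this shows that any two of our unit vectors are parallel or orthogonal. We write $\xi\parallel\eta$ only when both vectors are non-zero.

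\emph{Step 3.} Let $u_g\parallel u_h$ and $k=\lab u_g$. Take $1\,2_g\,3_g\,2_h\,3_h\,1$. Merging $1,2$ and merging $2,3$ give, after division by $\ip{u_g}{u_h}$,
\[
R^l_{gh}\ip{w_h}{u_h}=R^k_{gh}.
\]
If $k\ne l$, the label pair $(l,k)$ of $u_g$ is not that of any $w_f$. So $R^l_{gh}=0$, and hence $R^k_{gh}=0$. If $k=l$ and $g=h$, we get $R^l_{hh}=|R^l_{hh}|^2$. Thus for every face either $u_h\perp w_h$ or $u_h=w_h$.

\emph{Step 4.} Let $\xi,\eta$ be symbols. Take the diagram with four legs and inner symbols $\xi,\eta$, rename its block $2$ as $3$, and insert $2_g\,2_h$ in the middle. Keep the label of the new block $2$. Put $p_f=|u_f\rangle\langle u_f|$ and $q_f=|w_f\rangle\langle w_f|$.

Apply \eqref{exch} to blocks $1,2$. In the exchanged diagram the blocks $1,3$ are consecutive and can be merged. The diagram with $1,2$ united has the inner symbols $\xi,w_g,w_h,\eta$. So the value is
\begin{equation}\label{first}
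\ip\xi\eta\,T^l_{gh}+\ip{\xi}{q_gq_h\eta}\,(S^{k'}_{gh}-T^{k'}_{gh}),\qquad k'=\lab w_g .
\end{equation}
Exchanging $2,3$ instead, we find that it is also
\begin{equation}\label{second}
\ip\xi\eta\,S^l_{gh}+\ip{\xi}{p_gp_h\eta}\,(T^{k}_{gh}-S^{k}_{gh}),\qquad k=\lab u_g .
\end{equation}
A term with an undefined label is $0$.

Suppose $u_g\parallel u_h$ and $k\ne l$, so that $u_g\perp w_g$. Taking $\xi=u_g$, $\eta=u_h$ and using Step 1, we get $T^k_{gh}=T^l_{gh}$. With Steps 1 and 3 this proves (H). By (H) we may replace $k,k'$ by $l$ in \eqref{first} and \eqref{second}. Since our vectors span $K^l$, it follows that
\begin{equation}\label{rigid}
S^l_{gh}\ne T^l_{gh}\quad\Longrightarrow\quad p_gp_h+q_gq_h=\mathrm{id}_{K^l}.
\end{equation}

\emph{Step 5.} Let $u_h,w_h$ be orthonormal, and take $1\,2_h\,3_g\,2_h\,1_h\,3$. Merging $1,2$ gives $R^l_{gh}$. Now exchange $2,3$. The correction term has the factor $\ip{u_h}{w_h}=0$. Merging $1,3$ at the last two legs then gives $R^l_{gh}|R^l_{hg}|^2$. So $u_g\parallel w_h$ implies $u_h\parallel w_g$.

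\emph{Conclusion.} If $\dim K^l\le1$, then $l$ is of kind (I) by Step 3. Let $\dim K^l\geq2$. If $u_g\parallel u_h$ but $\ip{w_g}{w_h}=0$, then \eqref{rigid} would make the rank one operator $p_gp_h$ the identity. Hence $u_g\parallel u_h$ implies $w_g\parallel w_h$, and conversely. In particular, for a non-Boolean face both vectors are non-zero, and they are equal or orthonormal.

Let $K_f$ be the span of $u_f,w_f$. We claim that $K_g$ and $K_h$ are equal or orthogonal. They are equal if $u_g\parallel u_h$ or $w_g\parallel w_h$. If $u_g\parallel w_h$, then either $w_h=u_h$ and the previous case applies, or Step 5 applies; again $K_g=K_h$. The case $w_g\parallel u_h$ is the same with $g,h$ interchanged. This proves the claim.

Group the non-Boolean faces into classes according to $K_f$. By Step 2 each class is as in (I) or (II). If there is one class, $l$ is of kind (II). If there are several, the range of $p_gp_h+q_gq_h$ lies in $K_g\ne K^l$. Then $S^l=T^l$ by \eqref{rigid}, and $l$ is of kind (III).
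\end{proof}

\section{The product representation}

Fix an admissible Gram system. We construct a product of representations. For kinds (I) and (II) it combines the left and right actions of \cite{Voi}, the phases of \cite{GHU} and the use of several states in \cite{BLS,Has}. For kind (III) we add a new rule: the faces of one class treat a tensor produced by another class as a single factor, on which they do not act.

For a label $l$ of kind (I) or (II), the non-Boolean faces, if there are any, count as one class. A class is a \emph{set class} if its vectors span a line, and a \emph{string class} if they span a plane. If all faces of a string class are on the same side, we call it \emph{one-sided} and name $e,e'$ so that they are left. Parallel vectors have the same label pair. Hence all vectors of a class have label $l$, with two possible exceptions.
\begin{itemize}
\item In a one-sided string class the $u_f$ have a common label $k^+$, and the $w_f$ have a common label $k^-$. In kind (III), $k^+=k^-$.
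\item In a set class in which all $w_f$ vanish, or all $u_f$ vanish, the non-zero vectors have a common label $k^0$. This occurs only in kind (I).
\end{itemize}

\paragraph{Phases.}
Choose a unit vector on each line spanned by one of our vectors. Let $\gamma^l_f,\beta^l_f\in\TT$ be the coordinates of $u^l_f,w^l_f$, where these are non-zero. On lines with label pair $(l,l)$ the choice is arbitrary. A line in $K^l$ with label pair $(l,k)$, $k\neq l$, contains no non-zero $w^l_f$. By (H), $u^l_f\mapsto u^k_f$ maps it isometrically onto a line in $K^k$ with label pair $(k,k)$, and we transport the choice made there. Lines with label pair $(k,l)$ are treated in the same way.

Then $\gamma^l_f=\gamma^k_f$ for $k=\lab u^l_f$, and $\beta^l_f=\beta^k_f$ for $k=\lab w^l_f$. By (H) with $g=h=f$, the vectors of $f$ in either of these spaces $K^k$ have the same labels as in $K^l$. Consequently
\begin{equation}\label{phases}
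\gamma^k_f=\gamma^l_f,\quad\beta^k_f=\beta^l_f\qquad\text{for both }k=\lab u^l_f\text{ and }k=\lab w^l_f ,
\end{equation}
whenever these are defined. In kind (III), $S^l=T^l$ shows that
\begin{equation}\label{theta}
\theta=\beta^l_f/\gamma^l_f
\end{equation}
depends only on the string class of $f$ and on its side.

\paragraph{Shapes.}
Let $I$ be a finite totally ordered set. The \emph{$l$-shapes} over $I$ are defined recursively. They are the empty shape $\emptyset$, the elements of $I$, which we call \emph{particles}, and the compounds. A \emph{compound of class $C$} is a finite set or a finite string, according to the nature of $C$, of at least two \emph{items}; the class is part of the datum. All items are particles, except that one item may be a compound of a class other than $C$. This item is called the \emph{core}. Neighbouring particles in a string must be different, and in a one-sided class the core must be the last item. In comparisons a core counts as smaller than every particle.

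For any class $C$, a non-empty shape which is not a compound of class $C$ can be regarded as a set or string with one item. In this way every non-empty shape can be \emph{read in $C$}.

Every occurrence of a particle in an $l$-shape gets a label. Particles inside the core keep the labels which they have there. The other particles have label $l$, with the following exceptions. In a one-sided string class, a particle which is not the last item has label $k^+$ if it is larger than the next item, and $k^-$ otherwise. In a set class in which all $w_f$ vanish, all particles but the smallest have label $k^0$. If all $u_f$ vanish, the same holds with the largest particle in place of the smallest.

For $f\in[m]$ and $i\in I$ we define a partial map $c_{f,i}$ on $l$-shapes, together with a phase. We always put $c_{f,i}(\emptyset)=i$, with phase $1$. For a Boolean face this is all. If $f$ belongs to the class $C$, read $s\ne\emptyset$ in $C$.
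\begin{itemize}
\item For a set class, $c_{f,i}(s)=s\cup\{i\}$ provided $i\notin s$. If $w_f=0$ we also require $i$ to be larger than all items, and if $u_f=0$ smaller than all items. The phase is $\gamma^l_f$ or $\beta^l_f$; they agree when both are defined.
\item For a left face, $c_{f,i}(s)$ is the string $is$, provided the first item of $s$ is not $i$. The phase is $\gamma^l_f$ if $i$ is larger than this item, and $\beta^l_f$ otherwise.
\item For a right face use $si$ and the last item in the same way.
\end{itemize}
The map $c_{f,i}$ is injective, its domain and range are disjoint, and it does not change the labels of the old particles. We call the pairs $\{s,c_{f,i}(s)\}$ \emph{cells}, and we call a shape which lies in no cell \emph{idle}. For a Boolean face all shapes except $\emptyset$ and $i$ are idle. If only $w_f$ vanishes, the idle shapes are those with a particle larger than $i$. If only $u_f$ vanishes, they are those with a particle smaller than $i$. Otherwise no shape is idle.

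\paragraph{Representations.}
A \emph{pointed representation} is a representation $\rho$ on a vector space $H=\C\Omega\oplus\mathring H$. Its functional sends $a$ to the coefficient of $\Omega$ in $\rho(a)\Omega$. A \emph{morphism} is an intertwiner which maps $\Omega$ to $\Omega$ and the complement into the complement. Morphisms preserve the functional.

Let pointed representations $(H^k_i,\rho^k_i)$ of $\A_i$ be given for $i\in I$, $k\in[d]$. For an $l$-shape $s$ let $H_s$ be the tensor product which has one factor $\mathring H^k_i$ for each occurrence, at any depth, of a particle $i$ with label $k$. Put $H_\emptyset=\C\Omega$ and
\[
H^l_I=\C\Omega\oplus\bigoplus_{s\neq\emptyset}H_s .
\]
Consider a cell of $c_{f,i}$ with phase $z$, whose new particle has label $k$. Identify $H^k_i\otimes H_s$ with $H_s\oplus H_{c_{f,i}(s)}$ by
\begin{equation}\label{cell}
\Omega\otimes v\mapsto v,\qquad h\otimes v\mapsto z\,h\otimes v\quad(h\in\mathring H^k_i).
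\end{equation}
Let $a\in\A_i^f$ act on this space as $\rho^k_i(a)\otimes\mathrm{id}$, and let it act as $0$ on $H_s$ if $s$ is idle. This is a representation of each $\A_i^f$. So $H^l_I$ is a pointed representation of $\bigsqcup_{i\in I}\A_i$. The construction is functorial for morphisms, and $H^l_{\{i\}}=H^l_i$.

\begin{lemma}\label{grouping}
Let $p:I\to J$ be an order preserving surjection with fibres $I_j$. There is a morphism from $H^l_I$ to the representation $H^l_J$ constructed from the representations $H^k_{I_j}$, $j\in J$, $k\in[d]$.
\end{lemma}

\begin{proof}
\emph{The iterated representation.} The space $H^l_J$ is a direct sum over \emph{decorated shapes}. These are $l$-shapes $t$ over $J$ in which every particle $j$ of label $k$ carries a non-empty $k$-shape over $I_j$. Let $j=p(i)$. The algebra $\A_i^f$ again acts through cells as in \eqref{cell}, and these are of two sorts.
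\begin{itemize}
\item If $t$ is in the domain of $c_{f,j}$, its partner is $c_{f,j}(t)$, with the new particle decorated by $i$. The phase is that of $c_{f,j}$.
\item If $t$ is in the range of $c_{f,j}$, and the decoration $s'$ of the added particle is in the domain of $c_{f,i}$, the partner is obtained by replacing $s'$ with $c_{f,i}(s')$. The phase is that of $c_{f,i}$.
\end{itemize}
The action is zero if $t$ is idle, or if $t$ is in the range of $c_{f,j}$ and $s'$ is idle.

\emph{Grouping.} We map $l$-shapes $s$ over $I$ to decorated shapes $\Theta(s)$. Put $\Theta(\emptyset)=\emptyset$. Call $s\ne\emptyset$ \emph{pure} if all its particles, at all depths, lie in one fibre $I_j$. Then $\Theta(s)$ is the particle $j$ decorated by $s$.

Otherwise $s$ is a compound, say of class $C$. Collect its pure items into \emph{groups}. In a set, a group consists of all pure items from one fibre. In a string, it is a maximal run of pure items from one fibre. Replace each group from $I_j$ by a particle $j$ decorated by that group. Replace a core $s_0$ which is not pure by $\Theta(s_0)$. The result $\Theta(s)$ is a compound of class $C$. The same grouping rule describes $\Theta(s)$ when $s$ is read in any other class, since there is then only one item.

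If the particle $j$ has label $l$, its group is an $l$-shape, as required. Suppose it has label $k\ne l$. Then $C$ is one of the two exceptional classes, and the group contains no core. By (H), $S,T,R$ restricted to $C$ are the same for $k$ as for $l$. So, for the label $k$, the faces of $C$ lie in one class of the same nature, and in the string case on one side. We read the group in that class, reversing it if that side is the right one. By (H) and \eqref{phases}, the maps $c_{f,i}$, $f\in C$, then act on it by the same rules and with the same phases as for the label $l$.

All particles keep their labels under $\Theta$. This needs checking only in the exceptional classes. In a one-sided string, the labels of all but the last item of a group are given by the same comparisons as before. If the last item of the group is a particle, it receives the label of $j$. This is its old label, because $p$ preserves the order between different fibres, and because $k^+=k^-$ when cores occur. In an exceptional set class the smallest (or largest) particle lies in the group with the smallest (or largest) $j$, and all other particles have label $k^0$ in both descriptions. So we may identify $H_s$ with the summand of $\Theta(s)$ by reordering the tensor factors.

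\emph{Cells and idle shapes.} The cell $\{\emptyset,i\}$ is mapped to a cell of phase $1$. Let $f$ be Boolean and $s\ne\emptyset,i$. If $s$ is pure with fibre $I_j$, the decoration in $\Theta(s)$ is idle. Otherwise the underlying shape of $\Theta(s)$ is idle.

Now let $f\in C$, and read $s\ne\emptyset$ in $C$. The particle added by $c_{f,i}$ either starts a new group or joins an existing one. Accordingly $\Theta(s)$ and $\Theta(c_{f,i}(s))$ form a cell of the first or the second sort. If $w_f=0$, note that $i$ exceeds all particles of $s$ exactly when no larger fibre occurs and $i$ exceeds all particles of the group from $I_j$. If $s$ has a particle larger than $i$, then either a larger fibre occurs or this group is idle, so $\A_i^f$ acts as zero on the summand of $\Theta(s)$. The case $u_f=0$ is analogous.

\emph{Phases.} The phases $z$ of a cell and $z'$ of its image are given by the same comparison, with one exception. This occurs in a string, when $i$ is placed next to a pure core whose fibre is larger than $p(i)$. Then $z=\gamma^l_f$ and $z'=\beta^l_f$. Cores occur only in kind (III), so $z'/z$ is the constant $\theta$ of \eqref{theta} for that side.

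Put $\omega(s)=1$ if $s$ has no core. If $s$ is a set with core $s_0$, put $\omega(s)=\omega(s_0)$. If $s$ is a string with core $s_0$, multiply $\omega(s_0)$ by $\theta$ for each side on which $s_0$ is pure and has a neighbour from a smaller fibre. Then
\[
z\,\omega(c_{f,i}(s))=z'\,\omega(s)
\]
for every cell. Map $H_s$ to the summand of $\Theta(s)$ by $\omega(s)$ times the above identification. In the coordinates \eqref{cell} this map is a scalar on every cell, and it sends idle summands to summands on which the action is zero. So it intertwines every $\A^f_i$, and it is a morphism.
\end{proof}

\begin{theorem}\label{exists}
Every admissible Gram system is the Gram system of a positive u.a.u.-product.
\end{theorem}

\begin{proof}
Given $\phi_1,\phi_2$, choose pointed representations $H^k_i$ with the functionals $\phi^k_i$. Let $(\phi_1\odot\phi_2)^l$ be the functional of $H^l_{\{1,2\}}$. One possible choice for $H_i^k$ is the left regular representation on the unitalization of $\A_i$, with $\Omega=1$ and with the kernel of the normalized extension of $\phi^k_i$ as complement. It has the morphism $b\mapsto\rho(b)\Omega$ to any other choice. By functoriality, $\odot$ does not depend on the choices.

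The construction commutes with pulling back representations, which gives \eqref{univ}. The cells $\{\emptyset,i\}$ give \eqref{unit}. By Lemma \ref{grouping}, the $l$-th components of both sides of \eqref{ass} equal the functional of $H^l_{\{1,2,3\}}$.

If the $\phi^k_i$ are states, take their GNS representations on pre-Hilbert spaces, with $\mathring H=\Omega^\perp$. The identifications \eqref{cell} are then unitary. So $H^l_{\{1,2\}}$ is a $*$-representation, and its functional is a state.

It remains to compute the Gram system. The shapes with two particles over $\{1,2\}$ are $\{1,2\}$ for each set class, and $21$, $12$ for each string class. Let them correspond to the chosen unit vectors in $K^l$, with $21$ on the line of $e$ and $12$ on the line of $e'$. Use the representations of \eqref{test}, with the zero state represented on $\C\Omega$. If $u_f$ has the label pair $(j,k)$, then $b_fa_1\Omega$ is $\gamma^l_f$ times the unit vector $e_1\otimes e_1$ of the shape $c_{f,2}(1)$, and this shape corresponds to the line of $u_f$. Otherwise $b_fa_1\Omega=0$. The same holds for $a_fb_1\Omega$, with $w_f$, $\beta^l_f$ and $c_{f,1}(2)$. By \eqref{test} we recover the given Gram system.
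\end{proof}

\section{Classification}

Our main result is now at hand.

\begin{theorem}\label{main}
Let $d,m\in\mathbb N$.
\begin{itemize}
\item[\bf(a)] Taking the Gram system is a bijection from the positive u.a.u.-products in $\AlgP_{d,m}$ onto the admissible Gram systems. Its inverse is the construction of Section 6.
\item[\bf(b)] The product is symmetric if and only if, for every $l$, $S^l=T^l$ and $R^l$ is hermitian.
\item[\bf(c)] A positive u.a.u.-product is determined by the single pair $(\ln_{\odot,4},\mathrm L_{\odot,4})$, and already by its truncation to monomials of length at most four.
\end{itemize}
\end{theorem}

\begin{proof}
(a) combines Theorems \ref{determined}, \ref{necessary} and \ref{exists}. For (b), passing to the opposite product interchanges $S^l$ and $T^l$ and replaces $R^l$ by its adjoint. For (c), the truncation of $\ln_\odot$ determines that of its inverse $\exp_\odot$. By Remark \ref{cumul}, the quadratic part of $\exp_\odot$ gives $\alpha(\psi\psi')+\alpha(\psi'\psi)$, and the bracket gives the difference. So we know the coefficients of all diagrams with two blocks and four legs, that is, the Gram system.
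\end{proof}

\begin{remark}
The length four in (c) is optimal, since the tensor and the free product agree on products of at most three elements.

Without positivity no finite length suffices when $m\ge2$. Fix an alternating sequence of $n\geq2$ faces. Define $N\phi$ componentwise by
\[
(N\phi)(a_1\dots a_n)=\phi(a_1\dots a_n)+\phi(a_1)\cdots\phi(a_n)
\]
on the corresponding summand of $\A^1\sqcup\dots\sqcup\A^m$, and by $N\phi=\phi$ on the other summands. The map $N$ is bijective and commutes with pulling back functionals. If $\diamond$ is the componentwise Boolean product, then $N^{-1}(N\phi_1\diamond N\phi_2)$ is therefore a u.a.u.-product. It agrees with $\diamond$ on products of fewer than $n$ elements of the faces. It differs from $\diamond$, because it vanishes on $a_1\dots a_n$ when the $a_j$ have the given faces and come alternately from $\A_1$ and $\A_2$.
\end{remark}

\begin{corollary}
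The four exceptional products of \cite{GV} are positive. Together with the products obtained in \cite{GHU} from lifts to the tensor product and to the free product, they are all the positive u.a.u.-products in $\AlgP_{1,2}$, symmetric or not.
\end{corollary}

\begin{proof}
For $d=1$ and $I=\{1,2\}$, the actions \eqref{cell} in kinds (I) and (II) are exactly the lifts to the tensor product and to the free product listed in \cite[Section 1.3]{GHU}. In kind (III) each of the two faces forms its own class, which is a set class or a string class. This gives four further products, and they are symmetric by Theorem \ref{main}(b). By the main result of \cite{GV}, a positive symmetric two-faced product is either one of those of \cite{GHU} or one of the four exceptional candidates. So our four products are these candidates.
\end{proof}

\begin{example}
Let $d=1$. A monotone or anti-monotone face is one for which exactly one of $u_f,w_f$ vanishes. Such a face forces kind (I). Hence no positive product, with any number of faces, has both a monotone face and a free face.

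For $m=3$ there are non-symmetric products of kind (III). Take orthonormal vectors $e,e',e''$ and $\theta\in\TT\setminus\{1\}$, and put
\[
(u_1,w_1)=(e,e'),\qquad(u_2,w_2)=(e',\theta e),\qquad u_3=w_3=e''.
\]
Then $S=T$, but $R_{12}=\theta$ and $R_{21}=1$.
\end{example}

Finally let $m=1$. Write $\phi_1\,{}_{\psi_1}\!*_{\psi_2}\phi_2$ for the first component of the c-free product \cite{BLS} of $(\phi_1,\psi_1)$ and $(\phi_2,\psi_2)$, formed on the unitalizations. Put $\phi_i^0=0$.

\begin{corollary}
The positive u.a.u.-products in $\AlgP_{d,1}$ are obtained, each exactly once, as follows. Choose a subset $L\subset[d]$ and a map
\[
\kappa=(\kappa^+,\kappa^-):L\to(L\cup\{0\})^2
\]
such that $\kappa(k)=\kappa(l)$ whenever $k$ is a non-zero entry of $\kappa(l)$. For $l\notin L$ let $(\phi_1\odot\phi_2)^l$ be the tensor product of $\phi_1^l$ and $\phi_2^l$. For $l\in L$ put
\[
(\phi_1\odot\phi_2)^l=\phi_1^l\;{}_{\psi_1}\!*_{\psi_2}\phi_2^l,\qquad\psi_1=\phi_1^{\kappa^-(l)},\quad\psi_2=\phi_2^{\kappa^+(l)}.
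\]
Their numbers have the exponential generating function $\exp(2z+3ze^z+z^2e^z)$. For $d=1,2,3$ there are $5$, $33$ and $260$ products.
\end{corollary}

\begin{proof}
Kind (III) does not occur. Let $L$ be the set of labels with $u^l\perp w^l$, and put $\kappa(l)=(\lab u^l,\lab w^l)$, with $0$ for a vanishing vector. These data describe the Gram system, and (H) is the stated condition on $\kappa$. For $l\in L$ the components $l,\kappa^+(l),\kappa^-(l)$ of the displayed operation are the three components of Hasebe's indented product, which is associative and positive \cite{Has}. So the operation is a positive u.a.u.-product. Its moments of length four give the required Gram system, and Theorem \ref{main} applies.

For the count, join each label to the non-zero entries of $\kappa(l)$. A connected component is one of the following: a single tensor or Boolean label; a set with a distinguished element $k$, on which $\kappa$ is $(k,0)$, $(0,k)$ or $(k,k)$; or a set with an ordered pair of distinct elements. These contribute $2z$, $3ze^z$ and $z^2e^z$.
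\end{proof}

\end{document}
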